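\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\E{\mathbf{E}}
\def\C{\mathcal{C}}
\def\O{\mathcal{O}}
\def\K{\mathsf{K}}
\newcommand{\fl}{\lfloor 2\sqrt{q}\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Even-weight anticanonical codes]{Even-weight anticanonical codes
from del Pezzo surfaces in characteristic two}
\author{Claude}
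\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The anticanonical codes of del Pezzo surfaces with Picard rank one have
length $n$ close to $q^2$ and minimum distance at least $n-q-1-\fl$. We
show that in characteristic two their words of even weight form a linear
subcode, for which the term $\fl$ drops to $\sqrt{2q}$ when $q$ is not a
square. This gives cyclic codes with parameters
$[q^2-q+1,6,q^2-2q-\sqrt{2q}]$, whose weight distribution we compute. It
also gives $[q^2+1,6]$ codes whose minimum distance exceeds that of the
anticanonical code of degree five by at least $(2-\sqrt2)\sqrt q-6$.
Conversely, we prove that over fields of non-square order, and in dimension
at least five, no code from a surface of bounded degree does better than
the constant $\sqrt2$, and none does better than the constant $2$ in
characteristic at least seven.
\end{abstract}

\maketitle

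\section{Introduction}

This article is concerned with the second order term in the minimum
distance of codes from surfaces. Evaluating linear forms at $n$ rational
points spanning $\P^{k-1}$ gives an $[n,k,n-M]$ code over $\F_q$, where $M$
is the largest number of these points on a hyperplane. An average
hyperplane contains about $n/q$ of them. When the points are those of a
surface whose hyperplane sections are all irreducible over $\F_q$, the
length is close to $q^2$, and Weil's bound gives an inequality of the form
\[
  M\leq n/q+(c+o(1))\sqrt q .
\]
The smaller the constant $c$, the better the code.

Blache, Couvreur, Hallouin, Madore, Nardi, Rambaud and Randriam
\cite[Propositions 4.4, 5.2 and 6.1]{bch} reached $c=2$ in dimensions $5$,
$6$ and $7$. They used del Pezzo surfaces of degrees $4$, $5$ and $6$ with
Picard rank one, and found the parameters
\begin{equation}\label{eq:old}
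\begin{gathered}
 {[q^2+q+1,\,5,\,\geq q^2-\fl]},\qquad [q^2+1,\,6,\,\geq q^2-q-\fl],\\
 {[q^2-q+1,\,7,\,\geq q^2-2q-\fl]}.
\end{gathered}
\end{equation}
The constant $2$ is that of Hasse's bound for the sections, which have
arithmetic genus one. It is not an artefact of the proof (see
Remark~\ref{rem:true}), so a smaller constant requires other codes.

\subsection{Our contribution}
Let $q\geq8$ be an odd power of $2$. A supersingular elliptic curve over
$\F_q$ has at most $q+1+\sqrt{2q}$ points. Now the Hasse invariant of an
anticanonical curve has degree $p-1$ in the equation of the curve, so in
characteristic two supersingularity is a \emph{linear} condition. Imposing
it costs one dimension, and brings the constant down from $2$ to $\sqrt2$.
We obtain the following codes.
\begin{enumerate}[(a)]
\item The surface of degree six gives a cyclic code with parameters
\[
  [q^2-q+1,\ 6,\ q^2-2q-\sqrt{2q}\,]
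\]
and four nonzero weights, whose frequencies we determine
(Theorem~\ref{thm:six}).
\item This code extends to a $[q^2+1,6,\geq q^2-q-\sqrt{2q}-4]$ code
(Proposition~\ref{prop:same}). It has the length and dimension of the
second code in \eqref{eq:old}, and a strictly larger minimum distance as
soon as $q\geq128$.
\item Each code in \eqref{eq:old} is obtained by puncturing a longer code:
the length and the bound on the distance can both be raised by
$\fl-\sqrt{2q}$ (Proposition~\ref{prop:long}).
\end{enumerate}

We then show that these constants are optimal for codes of dimension at
least $5$ coming from surfaces of bounded degree, singular or not
(Theorem~\ref{thm:opt}). When $q$ is not a square, one always has
$c\geq\sqrt2$, and one has $c\geq2$ in characteristic $p\geq7$. Thus the
codes in (a) are asymptotically the best ones of this kind, and for
$p\geq7$ the same is true of the codes \eqref{eq:old}. Moreover no code
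with distinct evaluation points and length close to $q^2$ reaches the
constant $\sqrt2$ in dimension $8$ or more (Proposition~\ref{prop:eight}).

We do not determine the optimal constant when $q$ is a square, when
$p\in\{3,5\}$, or when $p=2$ and the dimension is $7$.

\subsection{Related works}
Codes from del Pezzo surfaces of rank one and degrees $3$ and $4$ were
studied by Little and Schenck \cite{ls}. Blache and Hallouin \cite{bh}
extended \cite{bch} to weak del Pezzo surfaces; their bound on $M$ is at
best the maximal number of points of an elliptic curve. Koshelev
\cite{ko1} described the codes on non-split toric surfaces as cyclic codes,
and we use this description in degree six. For two singular del Pezzo
surfaces and certain fields he also excluded maximal sections, which
improves the distance by one \cite{ko2}. All these bounds have $c\geq2$.

The closest precedent for the constant $\sqrt2$ is in dimension $5$. Bagchi
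and Sastry \cite{bs} proved that a Suzuki--Tits ovoid and an elliptic ovoid
of the same symplectic space share $q+1\pm\sqrt{2q}$ points. Hence the
Suzuki--Tits ovoid of the parabolic quadric of $\P^4$ (see
\cite[Section~3]{ccmp}) defines a $[q^2+1,5,q^2-q-\sqrt{2q}]$ code. The
surface of degree five gives us an inequivalent code with these same
parameters. We know of no earlier family with $c<2$ in dimension $6$.

Our tools are classical. The computation of the Hasse invariant follows the
usual one for plane cubics \cite[Proposition IV.4.21]{hart}, and (c) is an
instance of Construction~X \cite[Chapter~18]{ms}.
Proposition~\ref{prop:eight} is an asymptotic case of the linear
programming bound in Levenshtein's form \cite{lev}. Theorem~\ref{thm:opt}
rests on Deligne's theory of weights \cite{del}. It borrows from Katz
\cite{katz} the use of second moments to prove irreducibility, and adapts
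the finiteness argument for Sato--Tate groups given in \cite{fkrs}.

\subsection{Outline of the article}
Section~\ref{sec:dp} treats anticanonical curves in characteristic two.
Sections~\ref{sec:six} and~\ref{sec:five} deal with the codes in degrees
six and five. Section~\ref{sec:opt}, whose proofs are independent of the
preceding sections, is devoted to optimality.

\section{Context and notation}

We write $p$ for the characteristic of $\F_q$. Hyperplanes and curves are
defined over $\F_q$ unless otherwise stated. For a set $S$ of rational
points of $\P^{k-1}$ we put $M(S)=\max_H\sharp(S\cap H)$, where $H$ runs
over the hyperplanes.

If $X$ is a del Pezzo surface, $K_X$ is its canonical class and $\omega$
its canonical sheaf. The anticanonical code $\C(X)$ is obtained by
evaluating $H^0(X,\omega^{-1})$ at all the points of $X(\F_q)$. It is well
defined up to the order and scaling of the coordinates. The word attached
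to a section $f\neq0$ has weight $\sharp X(\F_q)-\sharp C_f(\F_q)$, where
$C_f$ is the zero scheme of $f$.

In Sections~\ref{sec:dp} to~\ref{sec:five}, \emph{$q\geq8$ is an odd power
of $2$}, and we set
\[
  r=\sqrt{2q},\qquad s=\fl-r\geq1 .
\]

\section{del Pezzo surfaces in characteristic two}\label{sec:dp}

Let $X$ be a del Pezzo surface over $\F_q$ of degree $\delta\in\{4,5,6\}$,
with $\Pic(X)=\Z K_X$, and let $n=\sharp X(\F_q)$. We use the following
facts from \cite{bch}. The space $H^0(X,\omega^{-1})$ has dimension
$\delta+1$. We have $n\equiv1\pmod q$ and $n\geq q^2-2q+1$. Every curve
$C_f$ is reduced and irreducible over $\F_q$, of arithmetic genus one, and
has at most $q+1+\fl$ rational points. If it is not absolutely irreducible,
it has at most two \cite[Lemma~3.2]{bch}.

\subsection{The even-weight subcode}

\begin{lemma}\label{lem:eta}
There is an $\F_q$-linear form $\eta$ on $H^0(X,\omega^{-1})$ such that,
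for every $f\neq0$, the number $\sharp C_f(\F_q)$ is odd if and only if
$\eta(f)=0$.
\end{lemma}

\begin{proof}
Let $\xi$ be a basis of the one-dimensional space $H^2(X,\omega)$. Squaring
is an additive map of sheaves $\omega\to\omega^{2}$; let
$\xi'\in H^2(X,\omega^2)$ be the image of $\xi$. We define $\eta$ by
$f\xi'=\eta(f)\xi$. This is linear in $f$.

Let $f\neq0$ and $C=C_f$, and consider the exact sequence
\[
  0\longrightarrow\omega\overset{f}{\longrightarrow}\O_X
  \longrightarrow\O_C\longrightarrow0 .
\]
As $X$ is geometrically rational, $H^1(X,\O_X)=H^2(X,\O_X)=0$, and by
duality $H^0(X,\omega)=H^1(X,\omega)=0$. Hence $H^0(C,\O_C)=\F_q$ and
$H^1(C,\O_C)\simeq H^2(X,\omega)$.

Since $(fu)^2=f\cdot fu^2$, squaring on $\O_X$ and $\O_C$, together with
$u\mapsto fu^2$ on $\omega$, is an endomorphism of the exact sequence. So
squaring acts on $H^1(C,\O_C)$ by $a\xi\mapsto a^2\eta(f)\xi$, and the
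$q$-th power map $F$ acts as multiplication by
$\eta(f)^{1+2+\dots+q/2}=\eta(f)^{q-1}$.

For any proper scheme $C$ over $\F_q$, the image of $\sharp C(\F_q)$ in
$\F_q$ equals $\sum_i(-1)^i\Tr(F\mid H^i(C,\O_C))$ \cite{ful}. Here this is
$1-\eta(f)^{q-1}$, and the lemma follows.
\end{proof}

Since $n$ is odd, the words of even weight in $\C(X)$ are exactly those
coming from $\ker\eta$. They form a linear subcode of codimension at most
one, which we denote by $\C_0(X)$.

\begin{proposition}\label{prop:values}
If $f\neq0$ and $\eta(f)=0$, then $\sharp C_f(\F_q)$ is one of
$q+1-r$, $q+1$, $q+1+r$ when $C_f$ is absolutely irreducible, and it is $1$
otherwise.
\end{proposition}

\begin{proof}
The number of points is odd by Lemma~\ref{lem:eta}. If $C_f$ is not
absolutely irreducible, this number is at most $2$, hence equal to $1$.

If $C_f$ is absolutely irreducible and singular, it has a single singular
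point, which is a rational double point, and its normalization is $\P^1$.
It thus has $q$, $q+1$ or $q+2$ rational points, and only $q+1$ is odd.

Otherwise $C_f$ is an elliptic curve whose Frobenius trace is even. As $q$
is an odd power of $2$, such a trace is $0$ or $\pm\sqrt{2q}$
\cite[Theorem~4.1]{wat}.
\end{proof}

\subsection{Lengthening the anticanonical codes}
Append to the word attached to $f$ the symbol $\eta(f)$, repeated $s$
times. If $\eta(f)\neq0$, the new word has weight at least
$n-q-1-\fl+s=n-q-1-r$. If $\eta(f)=0$ and $f\neq0$, the same bound follows
from Proposition~\ref{prop:values}. This bound is positive, so we have
proved the following.

\begin{proposition}\label{prop:long}
The code $\C(X)$ is obtained by puncturing a code with parameters
$[n+s,\ \delta+1,\ \geq n-q-1-r]$.
\end{proposition}

For instance, the codes $[73,5,59]$, $[65,6,51]$ and $[57,7,43]$ over
$\F_8$ given in \cite{bch} extend to codes $[74,5,60]$, $[66,6,52]$ and
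$[58,7,44]$.

\section{Even-weight codes on degree six del Pezzo surfaces}\label{sec:six}

In this section $n=q^2-q+1$, and $\Omega\subset\F_{q^6}^*$ is the group of
$n$-th roots of unity. We write $\Tr$ for the trace from $\F_{q^6}$ to
$\F_q$.

\subsection{Construction of the surface}
Take coordinates $(w:x_0:\dots:x_5)$ on $\P^6$, with indices in $\Z/6\Z$.
The points with $w=1$, $x_i\neq0$ and $x_{i-1}x_{i+1}=x_i$ for all $i$ form
the torus of points
\[
  (1:u:v:v/u:1/u:1/v:u/v).
\]
Its closure $X$ is the anticanonical model of the toric del Pezzo surface
of degree six. The complement of the torus is the section $w=0$, which is
the hexagon formed by the six lines of $X$.

We give $\P^6$ the $\F_q$-structure whose rational points are the
$(w:x:x^q:\dots:x^{q^5})$, with $w\in\F_q$ and $x\in\F_{q^6}$. Since $X$ is
stable under the cyclic shift of the $x_i$, it is defined over $\F_q$, and
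Frobenius permutes its six lines cyclically. These lines generate the
geometric Picard group, so $\Pic(X)$ has rank one. It is generated by
$K_X$, which has degree $-1$ on a line.

A rational point of the hexagon would lie on all six lines, so there is
none. The rational points of the torus are given by $w=1$, $x\neq0$ and
$x^{1+q^2}=x^q$. Therefore $X(\F_q)$ identifies with $\Omega$, and the
anticanonical sections are the forms
\[
  f_{c,a}=cw+\Tr(ax),\qquad c\in\F_q,\ a\in\F_{q^6}.
\]

\begin{lemma}\label{lem:kernel}
We have $\eta(f_{c,a})=0$ if and only if $c=0$.
\end{lemma}

\begin{proof}
The section $w$ has no rational zero, so $\eta(w)\neq0$. Hence $\ker\eta$
has an equation $c=L(a)$, with $L$ linear. Fix $y\in\Omega$, $y\neq1$. The
sections $f_{c,a}$ and $f_{c,ya}$ have the same number of rational zeros,
so $L(ya)=L(a)$ for all $a$ by Lemma~\ref{lem:eta}. Thus $L$ vanishes on
$(y-1)\F_{q^6}=\F_{q^6}$.
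\end{proof}

\subsection{Even-weight codes}
By Lemma~\ref{lem:kernel}, $\C_0(X)$ is the irreducible cyclic code
\[
  \C_0(X)=\bigl\{(\Tr(ax))_{x\in\Omega}\ :\ a\in\F_{q^6}\bigr\}.
\]
Since $\gcd(n,q-1)=1$, the elements of $\Omega$ give $n$ distinct points of
the projective space $\P^5$ attached to the $\F_q$-vector space $\F_{q^6}$.

\begin{lemma}\label{lem:triples}
There are exactly $2n$ ordered triples of distinct collinear points in
$\Omega$.
\end{lemma}

\begin{proof}
As $\Omega$ acts linearly and simply transitively on itself, it is enough
to show that there are two such triples of the form $(1,x,y)$. Write
$y=\alpha+\beta x$ with $\alpha,\beta\in\F_q^*$. Since $n$ divides $q^3+1$,
we have $x^{q^3}=1/x$ and $y^{q^3}=1/y$, whence
$(\alpha+\beta x)(\alpha+\beta/x)=1$. It follows that $x+1/x\in\F_q$, so
$x$ and $y$ lie in $\Omega\cap\F_{q^2}$.

This group has order $\gcd(n,q^2-1)=\gcd(3,q+1)=3$. Conversely its three
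elements are collinear, since they lie in $\F_{q^2}$.
\end{proof}

\begin{theorem}\label{thm:six}
Let $q\geq8$ be an odd power of $2$. The cyclic code $\C_0(X)$ has
parameters
\[
  [q^2-q+1,\ 6,\ q^2-2q-\sqrt{2q}\,],
\]
and its nonzero words are distributed as in Table~\ref{tab:weights}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|}
\hline
Weight & Number of words, divided by $(q-1)(q^2-q+1)$\\
\hline\hline
$q^2-2q-r$ & $q(q+1)(q+2-2r)/4$\\ \hline
$q^2-2q$ & $(q^3+q^2-2)/2$\\ \hline
$q^2-2q+r$ & $q(q+1)(q+2+2r)/4$\\ \hline
$q^2-q$ & $q+2$\\ \hline
\end{tabular}
\medskip
\caption{Weight distribution in degree six, with $r=\sqrt{2q}$}
\label{tab:weights}
\end{table}

\begin{proof}
For a hyperplane $H$ of $\P^5$, put $N=\sharp(\Omega\cap H)$ and
$Z=N-q-1$. By Proposition~\ref{prop:values} and Lemma~\ref{lem:kernel}, $Z$
takes its values in $\{r,0,-r,-q\}$. In particular $N<n$, so the dimension
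is $6$. Let $na_+$, $na_0$, $na_-$ and $nb$ be the numbers of hyperplanes
giving these four values.

Set $\theta_i=1+q+\dots+q^i$. We count the hyperplanes through zero, one,
two and three points of $\Omega$, using Lemma~\ref{lem:triples} in the last
case:
\begin{gather*}
\sum_H1=\theta_5,\qquad \sum_HN=n\theta_4,\qquad
\sum_HN(N-1)=n(n-1)\theta_3,\\
\sum_HN(N-1)(N-2)=n(n-1)(n-2)\theta_2+2nq^3 .
\end{gather*}
In terms of $Z$, and after division by $n$, these identities become
\begin{align*}
a_++a_0+a_-+b&=(q+1)(q^2+q+1),\\
r(a_+-a_-)-qb&=-2q^3-3q^2-2q,\\
2q(a_++a_-)+q^2b&=q^2(q+2)^2,\\
2qr(a_+-a_-)-q^3b&=-5q^4-6q^3 .
\end{align*}
The second and fourth equations give $q^2(q-2)b=q^2(q^2-4)$, so $b=q+2$.
Then $a_+-a_-=-rq(q+1)$ and $a_++a_-=q(q+1)(q+2)/2$. Each hyperplane
accounts for $q-1$ words, and the table follows. Finally
$q+2-2r=(r-2)^2/2$ is positive, so the weight $q^2-2q-r$ does occur.
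\end{proof}

Table~\ref{tab:six} compares this minimum distance with the one guaranteed
by \eqref{eq:old} for the subcodes of $\C(X)$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$q$ & $8$ & $32$ & $128$ & $512$\\ \hline
Length & $57$ & $993$ & $16257$ & $261633$\\ \hline
Bound \eqref{eq:old} & $43$ & $949$ & $16106$ & $261075$\\ \hline
Theorem~\ref{thm:six} & $44$ & $952$ & $16112$ & $261088$\\ \hline
\end{tabular}
\medskip
\caption{Minimum distances for length $q^2-q+1$ and dimension $6$}
\label{tab:six}
\end{table}

\subsection{Codes of length \texorpdfstring{$q^2+1$}{q2+1}}
Since $b>0$, some hyperplane $H_0$ of $\P^5$ contains exactly one point of
$\Omega$. Take a rational normal quartic curve spanning $H_0$, and add $q$
of its rational points to the list of evaluation points. The hyperplane
$H_0$ then contains $q+1$ points of the list. Any other hyperplane meets
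the quartic in at most four points, so it contains at most $q+5+r$ points
of the list. This proves the following.

\begin{proposition}\label{prop:same}
If $q\geq8$ is an odd power of $2$, there is a linear code over $\F_q$ with
parameters $[q^2+1,\ 6,\ \geq q^2-q-\sqrt{2q}-4]$.
\end{proposition}

\section{Even-weight codes on degree five del Pezzo surfaces}\label{sec:five}

Now let $X$ be the del Pezzo surface of degree five and Picard rank one. It
is unique up to isomorphism, it has $q^2+1$ rational points, and Frobenius
acts with order five on its geometric Picard group
\cite[Sections 3.1 and 5.1]{bch}.

\begin{proposition}\label{prop:five}
The code $\C_0(X)$ has parameters $[q^2+1,5,q^2-q-r]$, and its nonzero
weights belong to $\{q^2-q-r,\ q^2-q,\ q^2-q+r\}$.
\end{proposition}

\begin{proof}
If an anticanonical curve $C$ is not absolutely irreducible, its components
are conjugate and their degrees add up to $5$, so they are five lines. A
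rational point would lie on all of them, giving $5=C\cdot C\geq-5+20$.
Hence $C$ has no rational point, and its equation is not in $\ker\eta$.

Such a curve exists. Indeed no line is rational, so a Frobenius orbit of
lines is a rational divisor of degree $5$, and its class is $-K_X$. Thus
$\eta\neq0$, and Proposition~\ref{prop:values} gives the dimension and the
list of weights.

By the Griesmer bound, a code of dimension $5$ and minimum distance at
least $q^2-q$ has length at least $(q^2-q)+(q-1)+3=q^2+2$. So the weight
$q^2-q-r$ occurs.
\end{proof}

The code of the Suzuki--Tits ovoid has words of weight $q^2$, given by the
hyperplanes tangent to the quadric at the points of the ovoid. It is
therefore not equivalent to $\C_0(X)$.

\begin{remark}\label{rem:true}
Let us compare Proposition~\ref{prop:same} with the true minimum distance
of $\C(X)$. By \cite[Theorem~4.1]{wat} there is a smooth plane cubic $E$
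with at least $q+\fl$ rational points. By Hasse's bound it has a closed
point of degree five, made of conjugate points $p_i$, $i\in\Z/5\Z$. Any
three indices have the form $i,i+j,i+2j$. A line through the corresponding
points would be stable under the $j$-th power of Frobenius, and would
contain five points of $E$, which is impossible.

So the $p_i$ are in general position, and $X$ is obtained by blowing them
up and contracting the conic through them \cite[Section~5.1]{bch}. The
strict transform of $E$ is anticanonical and has intersection number one
with the contracted curve. It therefore maps isomorphically onto an
anticanonical curve of $X$.

Hence $\C(X)$ has minimum distance at most $q^2-q+1-\fl$. The code of
Proposition~\ref{prop:same} exceeds this by at least $s-5$, which is
positive for $q\geq128$ and larger than $(2-\sqrt2)\sqrt q-6$.
\end{remark}

\section{Optimality of the constants}\label{sec:opt}

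From now on the characteristic $p$ is arbitrary. We set $c_p=\sqrt2$ if
$p\leq5$, and $c_p=2$ if $p\geq7$.

\subsection{Moments of hyperplane sections}
Let $S$ be a set of $n\geq1$ rational points of $\P^{k-1}$. They are
represented by $D=(q-1)n$ nonzero vectors. Let $A_j$ be the number of
$j$-tuples of these vectors with sum zero; thus $A_1=0$ and $A_2=D$. For a
hyperplane $H$ put
\[
  z(H)=\frac{q\,\sharp(S\cap H)-n}{\sqrt D},
\]
and let $\E$ denote the mean over all hyperplanes. If $n\sim q^2$, then
$\sharp(S\cap H)=n/q+(1+o(1))z(H)\sqrt q$.

Let $\psi$ be a nontrivial additive character and $f$ a linear form. The
sum of $\psi(f(v))$ over the $D$ vectors $v$ is $\sqrt D\,z(\ker f)$ if
$f\neq0$, and $D$ if $f=0$. Averaging its $j$-th power over $f$, we get
\begin{equation}\label{eq:mom}
  (1-q^{-k})\,\E z^j=A_jD^{-j/2}-q^{-k}D^{j/2}.
\end{equation}
When $q\to\infty$ and $n\sim q^2$, the last term tends to zero provided
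$3j<2k$. In particular, for $k\geq5$,
\begin{equation}\label{eq:three}
  \E z=o(1),\qquad \E z^2=1+o(1),\qquad \E z^3\geq-o(1).
\end{equation}

\begin{proposition}\label{prop:eight}
If $k\geq8$, $q\to\infty$ and $n\sim q^2$, then
$M(S)\geq n/q+(\sqrt3-o(1))\sqrt q$.
\end{proposition}

\begin{proof}
Counting quadruples made of two pairs of opposite vectors gives
$A_4\geq3D^2-3D$. Counting quintuples whose first vector is opposite to one
of the others gives $A_5\geq(4D-6)A_3\geq3DA_3$. Put $P=z(z+\sqrt3)$. By
\eqref{eq:mom},
\[
 \E\bigl[(z-\sqrt3)P^2\bigr]
 =\E[z^5-3z^3]+\sqrt3\,\E[z^4-3z^2]\geq-o(1).
\]
On the other hand $\E P^2\geq(\E P)^2=1+o(1)$. Hence
$\max z\geq\sqrt3-o(1)$.
\end{proof}

\subsection{A lemma on compact groups}
For the points of a surface, $z$ will be distributed like the opposite of a
trace on a compact group. We need a large \emph{positive} value of this
function, and rationality will provide it.

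Let $\K$ be a closed subgroup of the unitary group of $V=\mathbf C^h$, and
put $t=-\Tr$. Let $\Gamma$ be a connected component of $\K$, with its
invariant probability measure. We say that $\Gamma$ is \emph{$p$-rational}
if $t$ is real on $\Gamma$ and if, for every $j$, every homogeneous
symmetric polynomial of degree $j$ in the eigenvalues, with rational
coefficients, has its mean over $\Gamma$ in $p^{j/2}\Q$.

\begin{lemma}\label{lem:group}
Assume that the identity component $\K^0$ is semisimple and that $\Gamma$
is $p$-rational. Put $m_j=\int_\Gamma t^j$. If $m_1=0$, $m_2>0$ and
$m_3\geq0$, then $\max_\Gamma t\geq c_p$.
\end{lemma}

\begin{proof}
Let $b=\max_\Gamma t$, which is positive. Integrating the inequality
$(b-t)(b+t)^2\geq0$ gives $b^3-bm_2\geq m_3$, so $b^2\geq m_2$. We shall
see in Step~1 that $m_2$ is an integer. It is then enough to prove that
$b\geq2$ under the assumption
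\begin{equation}\label{eq:cases}
  m_2=1,\qquad\text{or}\qquad m_2\leq3\ \text{ and }\ p\geq7 .
\end{equation}

\emph{Step 1: expansion of $t$.} Fix a maximal torus $T$ of $\K^0$, a basis
of the roots, and unit root vectors for the simple roots. Some
$\gamma\in\Gamma$ normalizes $T$ and permutes these vectors. A power of
$\gamma$ lying in $\K^0$ is central there, so $\gamma$ has finite order.

Write $V=\bigoplus_\lambda V_\lambda\otimes M_\lambda$, where $V_\lambda$
is the irreducible representation of $\K^0$ with highest weight $\lambda$,
and $M_\lambda$ is the space of highest weight vectors of weight $\lambda$
in $V$. The element $\gamma$ permutes the summands. If it fixes $\lambda$,
it acts on the corresponding summand as
$\gamma_\lambda\otimes\gamma|_{M_\lambda}$, where $\gamma_\lambda$ is the
intertwining operator that fixes the highest weight vector. This operator
is unitary and of finite order. It preserves the $\Q$-form of $V_\lambda$
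generated from that vector by the Chevalley generators.

Put $\chi_\lambda(g)=\Tr(g\gamma_\lambda\mid V_\lambda)$ and
$u_\lambda=-\Tr(\gamma\mid M_\lambda)$. Then
\[
  t(g\gamma)=\sum_{\lambda\in\Lambda}u_\lambda\chi_\lambda(g)
  \qquad(g\in\K^0),
\]
where $\Lambda$ is the set of fixed $\lambda$ with $u_\lambda\neq0$. The
$u_\lambda$ are cyclotomic integers, and the $\chi_\lambda$ are orthonormal
by Schur's relations. So $0\notin\Lambda$, and
$m_2=\sum|u_\lambda|^2$ is an algebraic integer. Being rational, it is an
integer.

The $\Q$-forms yield three further facts.
\begin{itemize}
\item The mean over $\K^0$ of a product of $\chi_\lambda$'s is rational,
since it is the trace of $\bigotimes\gamma_\lambda$ on the invariants of
$\bigotimes V_\lambda$.
\item The mean $n_\lambda=\Tr(\gamma_\lambda\mid V_\lambda^T)$ of
$\chi_\lambda$ over $T$ is an integer.
\item If $\lambda^*$ is the highest weight of the dual of $V_\lambda$, then
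$\overline{\chi_\lambda}=\pm\chi_{\lambda^*}$. Indeed the contragredient of
$\gamma_\lambda$ differs from $\gamma_{\lambda^*}$ by a rational root of
unity.
\end{itemize}
Since $t$ is real, we have
$\overline{u_\lambda\chi_\lambda}=u_{\lambda^*}\chi_{\lambda^*}$, and
therefore $\overline{u_\lambda}\,n_\lambda=u_{\lambda^*}n_{\lambda^*}$.

\emph{Step 2: the number
$a=\sum u_\lambda n_\lambda=-\Tr(\gamma\mid V^T)$ lies in $\sqrt p\,\Q$.}
Let $T_0$ be the identity component of the centralizer of $\gamma$ in $T$.
Weyl's integration formula for non-connected groups \cite{wen} states that
$\int_\Gamma\varphi=\int_{T_0}\varphi(x\gamma)J(x)\,dx$ for continuous
class functions $\varphi$, where $J$ is a trigonometric polynomial of mean
$1$. Let $V(\mu)$ be the weight space of weight $\mu$. If $j\equiv1$ modulo
twice the order of $\gamma$, then $(x\gamma)^j=x^j\gamma$ for $x\in T_0$,
and so
\[
  \int_\Gamma\Tr(g^j)\,dg=\sum_{\gamma\mu=\mu}
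  \Tr(\gamma\mid V(\mu))\int_{T_0}\mu(x)^jJ(x)\,dx .
\]
A nonzero weight fixed by $\gamma$ is nontrivial on $T_0$. So for large $j$
only $\mu=0$ contributes, and the sum is $-a$. As $j$ is odd,
$p$-rationality gives the claim.

\emph{Step 3: we have $a=0$.} The identity $m_2=\sum|u_\lambda|^2$ remains
true when an element of $\Gal(\Q^{\rm ab}/\Q)$ is applied to the
$u_\lambda$. The mean of the conjugates of the totally positive integer
$|u_\lambda|^2$ is at least $1$, with equality only if they all equal $1$.
Hence $\sharp\Lambda\leq m_2$, and in case of equality all the $u_\lambda$
are roots of unity, by Kronecker's theorem.

If $m_2=1$, then $a$ is real and is an integer times a root of unity. So
$a\in\Z$, and $a=0$ by Step~2.

Now let $m_2\leq3$ and $p\geq7$. Suppose first that $\lambda^*=\lambda$ for
all $\lambda\in\Lambda$. Whenever $n_\lambda\neq0$, the number $u_\lambda$
is real and all its conjugates lie in $[-\sqrt3,\sqrt3]$. By Kronecker's
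theorem it equals $\zeta+\zeta^{-1}$ for a root of unity $\zeta$, and the
bound leaves only $\pm1$, $\pm\sqrt2$, $\pm\sqrt3$ and $(\pm1\pm\sqrt5)/2$.
Thus $a$ lies in $\Q(\sqrt2,\sqrt3,\sqrt5)$. This field does not contain
$\sqrt p$, so $a=0$.

Otherwise $\Lambda$ consists of two weights $\lambda\neq\lambda^*$ and at
most one self-dual weight. We have $\sharp\Lambda=m_2$, because
$m_2=2|u_\lambda|^2$ is even if $\sharp\Lambda=2$. So all the coefficients
are roots of unity, and $a\in n_\lambda(u_\lambda+u_\lambda^{-1})+\Z$. If
$a$ were nonzero, $u_\lambda+u_\lambda^{-1}$ would generate $\Q(\sqrt p)$.
But the only quadratic fields of the form $\Q(\zeta+\zeta^{-1})$ are
$\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$.

\emph{Step 4: conclusion.} Choose a strictly dominant cocharacter $\nu$ of
$T$ that is injective on the set formed by $0$ and the weights of $V$. Let
$\lambda_0\in\Lambda$ maximize $L=\langle\lambda_0,\nu\rangle$; then $L>0$.
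As $u_{\lambda_0}$ is a nonzero algebraic integer, there is
$\sigma\in\Gal(\Q^{\rm ab}/\Q)$ with $|\sigma(u_{\lambda_0})|\geq1$. Put
\[
  \epsilon=\sigma(\sqrt p)/\sqrt p,\qquad
  t_\sigma=\epsilon\sum_{\lambda\in\Lambda}\sigma(u_\lambda)\chi_\lambda .
\]
By Step~1 the function $t_\sigma$ is real on $\K^0$, and its $j$-th moment
is $\epsilon^j\sigma(m_j)$, which equals $m_j$ by $p$-rationality. So
$t_\sigma$ has the same distribution as $t$, and the same maximum $b$.

On the unit circle, $x\mapsto t_\sigma(\nu(x))$ is a real trigonometric
polynomial of degree $L$. Its leading coefficient is
$\epsilon\sigma(u_{\lambda_0})$ and its constant term is
$\epsilon\sigma(a)=0$. Its mean over the points $\zeta x$, $\zeta^L=1$, is
therefore $2\operatorname{Re}(\epsilon\sigma(u_{\lambda_0})x^L)$, which is
at least $2$ for a suitable $x$. Hence $b\geq2$.
\end{proof}

\subsection{Distribution of the sections of a surface}
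Fix $k$ and $\delta$. Let $q$ be large and not a square, and let
$Y\subset\P^{k-1}$ be a geometrically integral surface over $\F_q$, of
degree at most $\delta$, contained in no hyperplane. We take $S=Y(\F_q)$,
so that $n=q^2+O(q^{3/2})$ by the Lang--Weil estimate. Implied constants
depend only on $k$, $\delta$, and the exponent $j$ when there is one.

\begin{lemma}\label{lem:sheaf}
One can attach to $Y$ an open set $U$ of the dual projective space, a real
number $\tau=O(1)$, a closed subgroup $\K$ of a unitary group, and a
nonempty union $\K_1$ of components of $\K$, with the following properties.
\begin{enumerate}[(i)]
\item The proportion of hyperplanes outside $U(\F_q)$ is $O(1/q)$.
\item For each $j$, the mean of $z^j$ over $U(\F_q)$ and the mean of
$(t+\tau)^j$ over $\K_1$ differ by $O(q^{-1/2})$.
\item The components in $\K_1$ are $p$-rational, and $t$ has mean zero on
$\K_1$.
\item Either $\K$ is finite, or $\K^0$ is semisimple and fixes no nonzero
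vector.
\item As $q$ and $Y$ vary, only finitely many distributions of $t$ on
$\K_1$ occur.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell\in\{3,5\}$ different from $p$, and an isomorphism
$\overline\Q_\ell\simeq\mathbf C$. We denote geometric Frobenius elements
by $F$.

\emph{Step 1: the open set.} As a set, $Y$ is cut out by the forms of
degree $\delta$ that vanish on it. So, up to nilpotents, it is the fibre at
an $\F_q$-point of a fixed closed subscheme of $\P^{k-1}_B$, where $B$ is
an affine space over $\Z[1/\ell]$. Let $\pi$ be the family of hyperplane
sections, with base $B\times\check\P^{k-1}$. Partition this base into
finitely many locally closed subsets, such that on each of them
$R^1\pi_*\Q_\ell$ is lisse, and either all or none of the fibres are
geometrically irreducible.

One of these subsets meets the dual space attached to $Y$ in a dense open
set $U$. Let $\mathcal G$ be the restriction of $R^1\pi_*\Q_\ell$ to $U$.
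Direct images with compact support are constructible and commute with base
change. Hence the rank of $\mathcal G$ is $O(1)$, as are the compactly
supported Betti numbers of $\mathcal G^{\otimes j}$ and those of the
complement of $U$. In particular (i) holds. By Bertini's irreducibility
theorem the sections parametrized by $U$ are geometrically irreducible
curves, so
\begin{equation}\label{eq:count}
  \sharp(Y\cap H)(\F_{q^e})=q^e+1-\Tr(F_H\mid\mathcal G)
  \qquad(H\in U(\F_{q^e})).
\end{equation}

\emph{Step 2: two consequences of the trace formula.} Let $\mathcal W$ be a
lisse sheaf, mixed of weights at most $w$, on a smooth geometrically
connected variety $U'$ over $\F_q$. Let $W$ be the space of geometric
coinvariants of its quotient of weight $w$. The group $H^i_c$ of
$\mathcal W$ has weights at most $w+i$ \cite[3.3.4]{del}, and the part of
weight $w+2\dim U'$ of the top group is $W(-\dim U')$. We deduce the
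following.
\begin{enumerate}[(A)]
\item The mean of the Frobenius traces of $\mathcal W$ over $U'(\F_{q^e})$
is $\Tr(F^e\mid W)+O(q^{e(w-1)/2})$. The constant depends only on the Betti
numbers of $U'$ and $\mathcal W$.
\item If the Frobenius elements have rational characteristic polynomials on
$\mathcal W$, so does $F$ on $W$. Indeed the $L$-function of $\mathcal W$
then has rational coefficients, and its reciprocal poles of weight
$w+2\dim U'$ are permuted by $\Gal(\overline\Q/\Q)$.
\end{enumerate}

\emph{Step 3: an irreducible sheaf.} The sheaf $\mathcal G$ has weights $0$
and $1$. By \cite[3.4.1]{del}, its quotient $\mathcal F$ of weight $1$ is
lisse and geometrically semisimple. The stalks of $\mathcal F$ are the
groups $H^1$ of the normalized sections, so its characteristic polynomials
are rational. Write $\mathcal F=\mathcal F_0\oplus\mathcal V$, where
$\mathcal F_0$ is geometrically constant and $\mathcal V$ has no geometric
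invariants. By (B), $\mathcal F_0$ has rational characteristic polynomials,
hence so does $\mathcal V$. Put
\[
  \tau=q^{-3/2}(q^2-n)-q^{-1/2}\Tr(F\mid\mathcal F_0)=O(1).
\]
By \eqref{eq:count}, on $U(\F_q)$ we have
$z(H)=\tau-q^{-1/2}\Tr(F_H\mid\mathcal V)+O(q^{-1/2})$.

Apply this formula over $\F_{q^e}$, with $Y$ fixed and $e\to\infty$. The
mean of $q^{-e/2}\Tr(F_H\mid\mathcal V)$ tends to $0$ by (A), and
$\E z^2\leq1+o(1)$ by \eqref{eq:mom}. So the mean of
$q^{-e}|\Tr(F_H\mid\mathcal V)|^2$ is at most $1+o(1)$. By (A) again, this
mean is, up to $o(1)$, the trace of $F^e$ on the space of geometric
endomorphisms of $\mathcal V$. The eigenvalues of $F$ on that space have
modulus one, so the upper limit of these traces is its dimension. It
follows that $\mathcal V$ is zero or geometrically irreducible.

\emph{Step 4: the group.} If $\mathcal V=0$ we take $\K=\K_1$ trivial, with
$t=0$. Otherwise let $G$ and $G_{\rm geo}$ be the Zariski closures of the
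images of the arithmetic and geometric fundamental groups of $U$, acting on
the twist $\mathcal V(1/2)$ defined by the positive square root of $q$.
This twist has weight zero and real traces, so it is self-dual. In
particular the only possible scalars in $G$ are $\pm1$.

The group $G_{\rm geo}^0$ is semisimple \cite[1.3.9]{del}. The identity
component of the normalizer of the reductive group $G_{\rm geo}$ is
generated by $G_{\rm geo}^0$ and the centralizer of $G_{\rm geo}$, and this
centralizer consists of scalars. Hence $G^0=G_{\rm geo}^0$.

Let $\K$ be a maximal compact subgroup of $G(\mathbf C)$. Let $\K_1$ be its
intersection with the coset of $G_{\rm geo}$ that contains the elements of
degree one. The trace is real on $\K$, by self-duality. The vectors fixed
by $G^0$ form a subrepresentation, so irreducibility gives (iv).

For any representation of $G$, the mean of the trace over $\K_1$ is the
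trace of $F$ on the invariants of $G_{\rm geo}$. In particular $t$ has mean
zero. Applying (A) to the sheaves $\mathcal G^{\otimes j}$ and using
\eqref{eq:count}, we get (ii).

Let $\Gamma$ be a component in $\K_1$. Choose an element of degree one of
the fundamental group whose image lies in the same component of $G$ as
$\Gamma$. Together with the kernel of the map from the geometric
fundamental group to $G/G^0$, it topologically generates an open subgroup.
This defines a geometrically connected finite \'etale cover $U'$ of $U$,
with geometric monodromy group $G^0$. The mean over $\Gamma$ of the trace
of a representation is the trace of $F$ on its geometric coinvariants over
$U'$. We apply (B) on $U'$ to the Schur functors of $\mathcal V$. A Schur
polynomial of degree $j$ in the eigenvalues thus has its mean over $\Gamma$
in $q^{-j/2}\Q$, which is $p^{j/2}\Q$ because $q$ is not a square. The
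Schur polynomials span the symmetric polynomials over $\Q$, and (iii)
follows.

\emph{Step 5: finiteness.} The rank $h$ of $\mathcal V$ is bounded. The
fundamental group preserves a lattice over the integers of the unramified
field $\Q_\ell(\sqrt q)$. If an element is congruent to $1$ modulo $\ell$,
its eigenvalues generate a torsion-free group, since $\ell\geq3$; such an
element lies in $G^0$. Hence $[\K:\K^0]\leq\sharp\GL_h(\F_{\ell^2})$.

Up to conjugacy, the unitary group of rank $h$ has finitely many connected
semisimple subgroups $\K^0$. For each of them, the compact Lie group
$N(\K^0)/\K^0$, where $N$ denotes the normalizer, has finitely many
conjugacy classes of subgroups of bounded order. So there are finitely many
pairs $(\K,\K_1)$ up to conjugacy, which proves (v).
\end{proof}

\subsection{Codes from surfaces of bounded degree}

\begin{theorem}\label{thm:opt}
Let $\delta\geq1$ and $\varepsilon>0$, and let $q$ be a non-square prime
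power, large enough in terms of $\delta$ and $\varepsilon$. Let $k\geq5$,
and let $Y\subset\P^{k-1}$ be a geometrically integral surface over $\F_q$,
of degree at most $\delta$, contained in no hyperplane. Put
$n=\sharp Y(\F_q)$. Then some hyperplane contains at least
\[
  \frac nq+(c_p-\varepsilon)\sqrt q
\]
rational points of $Y$, where $c_p=\sqrt2$ for $p\leq5$ and $c_p=2$ for
$p\geq7$.
\end{theorem}

\begin{proof}
Since $Y$ spans the ambient space, $k\leq\delta+2$. Suppose that there is a
sequence of counterexamples with $q\to\infty$, and apply
Lemma~\ref{lem:sheaf} to each of them. Passing to a subsequence, we may
assume that $k$, the number $c=c_p$ and the distribution $\rho$ of $t$ on
$\K_1$ are constant, and that $\tau$ converges. We may also assume that
$z(H)\leq c-\varepsilon/2$ for all hyperplanes $H$.

As $z\leq2$, we have $|z|^3\leq16-z^3$, so $\E|z|^3$ is bounded by
\eqref{eq:three}. By (i) and H\"older's inequality, the hyperplanes outside
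$U$ contribute $o(1)$ to $\E z$ and to $\E z^2$. Their contribution to
$\E z^3$ is bounded above by $O(1/q)$. Hence \eqref{eq:three} also holds
for the means over $U(\F_q)$. By (ii) and (iii), we deduce that $\tau\to0$
and that
\[
  \int t\,d\rho=0,\qquad\int t^2\,d\rho=1,\qquad\int t^3\,d\rho\geq0 .
\]
All the moments of $z$ on $U(\F_q)$ converge to those of the compactly
supported measure $\rho$. So the distribution of $z$ converges weakly to
$\rho$, and the support of $\rho$ lies in $(-\infty,c-\varepsilon/2]$. Fix
one member of the sequence; we then have $t<c$ on all of $\K_1$.

Suppose that $\K$ is finite. Its components are points, so by (iii) the
values of $t$ on $\K_1$ lie in $\sqrt p\,\Q$. They are algebraic integers,
hence lie in $\sqrt p\,\Z$. They have mean zero and are not all zero, so
one of them is at least $\sqrt p\geq c$, a contradiction.

Suppose that $\K$ is infinite. By (iv), $t$ has mean zero on each
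component. Among the components in $\K_1$ on which $t$ is not identically
zero, at least one has a nonnegative third moment. By
Lemma~\ref{lem:group}, $t$ takes a value at least $c$ on this component,
which is again a contradiction.
\end{proof}

\begin{remark}
The constant $c_p$ is best possible for $p=2$ and for every $p\geq7$. For
$p\geq7$ it is attained, with $k=5,6,7$, by the anticanonical models giving
the codes \eqref{eq:old}.

For $p=2$, let $Y\subset\P^5$ be the image of the surface $X$ of
Section~\ref{sec:six} under the projection that forgets $w$. The relation
$w^2=x_0x_3$ holds on $X$, so this projection is defined everywhere on $X$
and, in characteristic two, injective. Hence $Y$ is a geometrically
integral surface of degree at most $6$ spanning $\P^5$, with
$Y(\F_q)=\Omega$. By Theorem~\ref{thm:six},
\[
  M(Y(\F_q))=q+1+\sqrt{2q}<\frac nq+\sqrt2\sqrt q+2 .
\]
\end{remark}

\end{document}
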